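\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sing}{\mathsf{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\CZ}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
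\newcommand{\auno}{\textsf{[A1]}}
\newcommand{\adue}{\textsf{[A2]}}
\begin{document}
\title[No critical Reynolds number for stochastic singularities]
{No critical Reynolds number for singularities and inertial dissipation of the 3D Navier--Stokes equations driven by additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76D05; Secondary 60H15, 35Q30, 35B44, 76M35}
\keywords{stochastic Navier--Stokes equations, blow-up, energy balance, stationary solutions, localisation}
\begin{abstract}
We consider the three dimensional Navier--Stokes equations on a flat torus, driven by a non-degenerate additive Gaussian noise whose structure function is a power law at short distances. We prove that the presence of singularities, and the presence of inertial energy dissipation in equilibrium, depend on the exponent of the power law alone. They do not depend on the viscosity, the intensity of the noise, its large scales, or the torus.

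In particular, almost sure regularity, or the energy equality, at one arbitrarily small Reynolds number implies the same property at all Reynolds numbers. The proof moves a singular solution from one system into another exactly, by a non-anticipating gluing whose error is smooth in space although the solution is not.
\end{abstract}
\maketitle

\section{Introduction}
Consider an incompressible fluid on a flat three dimensional torus, stirred by a Gaussian force that is white in time,
\begin{equation}\label{e:realns}
\begin{cases}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\partial_tW,\\
\Div u=0.
\end{cases}
\end{equation}
These equations have an ergodic theory even though they are not known to be well-posed \cite{DD03,FR08,Rom08}. Romito \cite{Rom08} proved that, for non-degenerate noise, each Markov solution has a single equilibrium state, and that this state obeys the balance
\begin{equation}\label{e:iota}
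\nu\,\E[|\nabla u|_{L^2}^2]+\iota=\tfrac12\Tr Q .
\end{equation}
Here $Q$ is the covariance of the noise and $\iota\ge0$ is the mean rate of inertial dissipation, the energy that escapes to infinite wave-number.

Two questions remain. Do singularities form with positive probability? Can $\iota$ be positive? Both are open for every value of the parameters. The singular solution recently found for a smooth force \cite{OAI26,LR26} belongs to one particular force and gives no event of positive probability. It is known that the singular set is small \cite{FR02,Agr26}, and that almost sure regularity passes from one initial condition to the others \cite[Section 6]{FR08}.

One may expect the answers to depend on the Reynolds number. Without noise, solutions are regular if the data are small or the domain is thin enough \cite{Ler34,RS93}, so a singularity requires a threshold to be crossed. This suggests attacking the stochastic problem first for large viscosity, weak noise or thin tori. It also suggests that $\iota$ might vanish in laminar regimes and become positive in turbulent ones. In this paper we show that, for power-law noise, no such threshold exists.

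A Gaussian force does produce large velocities at any Reynolds number, but this is far from a proof. Changing the viscosity or the intensity of the noise leads to mutually singular laws, so Girsanov's theorem does not apply directly. Approximation does not help either, because an arbitrarily small perturbation may destroy a singularity. A singular trajectory of one system has to be reproduced \emph{exactly} inside the other.

The closest earlier results are deterministic. Tao \cite{Tao13} related the periodic and whole space regularity problems by localisation, and Cao, Chi and Nie \cite{CCN26} inserted a rescaled blow-up into a smooth flow at the price of a smooth force. In our setting the velocity has little more than one derivative even where it is regular, so the error of a cut-off is too rough to be a Girsanov drift. The error must be corrected without anticipating the noise and without touching the singularity. This is done in Proposition \ref{p:glue}, our main tool, which applies to weak solutions as well.

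\subsection{Details on results}
Let $\T=\R^3/\Lambda$, with $\Lambda$ any lattice. The noise $W$ is a homogeneous Wiener process, with $\E[W_t(x)\otimes W_t(y)]=tK(x-y)$ and
\[
K(x)=\sum_{k\ne0}q_k\Bigl(I-\frac{k\otimes k}{|k|^2}\Bigr)\e^{\mathrm{i}k\cdot x},\qquad q_k=q_{-k}>0,
\]
where $k$ runs over the dual lattice. We call $\M=(\T,\nu,K)$ a \emph{model}.

\begin{assumption}\label{a:main}
The first condition below is in force throughout. The second is used only when stated.
\begin{itemize}
\item[\auno] There are $\alpha,c,C>0$ such that $c\le q_k|k|^{3+2\alpha}\le C$.
\item[\adue] Moreover $\alpha<1$, and there is $\kappa>0$ such that for all small $x$
\[
K(0)-K(x)=\kappa|x|^{2\alpha}\Bigl((1+\alpha)I-\alpha\frac{x\otimes x}{|x|^2}\Bigr).
\]
\end{itemize}
\end{assumption}
Condition {\auno} is the non-degeneracy assumption of \cite{Rom08}, with $\alpha=2\alpha_0$, where $\alpha>\frac13$ is required. Condition {\adue} prescribes the usual isotropic structure function at short distances and leaves the large scales free. On every torus it is satisfied by arbitrarily small perturbations of $q_k=\mathrm{const}\cdot|k|^{-3-2\alpha}$ (Lemma \ref{l:cov}). On a torus of size $L$ the Reynolds number is $\kappa^{1/2}L^{2+\alpha}\nu^{-3/2}$.

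By a solution we mean a martingale solution that satisfies the local energy inequality (Definition \ref{d:sol}).

\begin{theorem}\label{t:main}
Let $\alpha\in(0,1)$. Exactly one of the following alternatives holds, and it is the same for all tori, all viscosities and all covariances satisfying {\auno} and {\adue} with exponent $\alpha$.
\begin{enumerate}
\item[(I)] Almost surely, no solution has singular points. The problem is well-posed for bounded initial data, and $\iota=0$ for every stationary solution.
\item[(II)] Every solution has, almost surely, singular points at arbitrarily large times. Every solution satisfies the local energy equality, and $\iota=0$ for every stationary solution.
\item[(III)] Every solution has, almost surely, singular points at arbitrarily large times, and there is a stationary solution with $\iota>0$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:main} is a special case of Theorem \ref{t:class}, which needs only {\auno}. That theorem says that the alternative is determined by the structure function near the origin, up to scaling. For the pure powers of the Stokes operator it gives the following.

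\begin{corollary}\label{c:pure}
Let $\alpha\in(0,1)$. Suppose that there are one torus, one viscosity and numbers $\lambda_0,\ep>0$ such that \textup{(I)} holds whenever $|q_k|k|^{3+2\alpha}/\lambda_0-1|\le\ep$ for all $k$. Then \textup{(I)} holds for $Q=\lambda A^{-\frac32-\alpha}$ on every torus, for all $\nu,\lambda>0$. The same is true with \textup{(I)} replaced by the property that $\iota=0$ for all stationary solutions.
\end{corollary}

We do \emph{not} determine which alternative is true, and we prove nothing about uniqueness after a singularity. The results show that each of the two questions above has a single answer for each exponent, and that the regime of small Reynolds number is as hard as the general one.

\section{Notations and previous results}
\subsection{Notations}
Let $H$ and $V$ be the spaces of divergence-free fields of zero mean in $L^2(\T)$ and $H^1(\T)$, with norms $|u|_H$ and $|u|_V=|\nabla u|_{L^2}$. Let $\Pi$ be the Leray projector, $A=-\Delta$ and $B(u,u)=\Pi\Div(u\otimes u)$. Then \eqref{e:realns} reads
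\begin{equation}\label{e:ns}
du+(\nu Au+B(u,u))\,dt=dW,
\end{equation}
and $Q$ is the covariance operator of $W$ on $H$. Objects related to a second model carry a prime. We fix a smooth function $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$.

Let $z$ solve $dz+\nu Az\,dt=dW$ with $z(0)=0$. By {\auno} and Kolmogorov's criterion, $z$ has paths in $C([0,\infty);C^1(\T))$. Again by {\auno}, there is $m$ such that
\begin{equation}\label{e:cm}
|Q^{-1/2}h|_H\le C\|h\|_{C^m}\qquad\text{for all smooth }h\in H.
\end{equation}

\subsection{Suitable martingale solutions}
Fix a mollifier $\phi_\ep$ and write $\delta_yu=u(\cdot+y)-u$. Following Duchon and Robert \cite{DR00}, set
\[
\D_\ep(u)=\frac14\int\nabla\phi_\ep(y)\cdot\delta_yu\,|\delta_yu|^2\,dy .
\]
Let $u\in L^\infty_{loc}H\cap L^2_{loc}V$ solve \eqref{e:ns}, and put $v=u-z$. Then $v$ solves the Navier--Stokes equations with force $F=-(z\cdot\nabla)u-(v\cdot\nabla)z\in L^2_{loc}$. By the computation in \cite{DR00}, $\D_\ep(v)$ converges to a distribution $\D(u)$, and
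\begin{equation}\label{e:local}
(\partial_t-\nu\Delta)\tfrac{|v|^2}2+\Div\bigl((\tfrac{|v|^2}2+p)v\bigr)+\nu|\nabla v|^2+\D(u)=F\cdot v .
\end{equation}
The convergence holds against compactly supported test functions that are $C^1$ in time and smooth in space. Since $z$ is Lipschitz in space, $\D_\ep(u)-\D_\ep(v)\to0$ in $L^1_{loc}$, so $\D(u)=\lim\D_\ep(u)$. A spatially smooth drift in \eqref{e:ns} only changes $F$. We shall use three consequences of this formula.
\begin{itemize}
\item The restriction of $\D(u)$ to an open set depends only on the restriction of $u$.
\item $\D(u)$ vanishes on any open set where $u$ is bounded, because there $\D_\ep(u)=O(\ep)$ in $L^1_{loc}$.
\item If $\gamma$ is a $C^1$ path and $\hat u(t,x)=u(t,x-\gamma(t))+\dot\gamma(t)$, then $\D(\hat u)$ is the image of $\D(u)$ under $(t,x)\mapsto(t,x+\gamma(t))$.
\end{itemize}

\begin{definition}\label{d:sol}
A \emph{solution} of $\M$ consists of a filtered probability space with right-continuous filtration, a Wiener process $W$ with covariance $Q$, and an adapted process $u$ such that almost surely
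\begin{itemize}
\item[\textsf{[S1]}] $u$ is weakly continuous in $H$, strongly continuous at $t=0$, and belongs to $L^2_{loc}([0,\infty);V)$;
\item[\textsf{[S2]}] \eqref{e:ns} holds in the sense of distributions;
\item[\textsf{[S3]}] $\D(u)\ge0$ on $(0,\infty)\times\T$.
\end{itemize}
Its law is the law of $(u,W)$. It is \emph{stationary} if the joint law of $u$ and of the increments of $W$ is invariant under time shifts and $\E[|u(0)|_V^2]<\infty$. In that case $\iota$ is defined by \eqref{e:iota}.
\end{definition}
Thus $\D(u)$ is a measure, and the local energy equality means $\D(u)=0$. A point $(t,x)$ with $t>0$ is \emph{singular} if $u$ is not essentially bounded in any neighbourhood of it. The singular set $\Sing(u)$ is closed in $(0,\infty)\times\T$ and contains the support of $\D(u)$.

\subsection{Previous results}
We use the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN82} in the form given by Flandoli and Romito \cite{FR02}. It is a local and pathwise statement on the equation for $v$; see also \cite{Kuk08} for forces in $L^2$.

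\begin{theorem}\label{t:ckn}
For every solution, $\Sing(u)$ has almost surely zero one dimensional Hausdorff measure.
\end{theorem}

The next proposition collects standard facts. We refer to \cite{Rom10,FG95} for existence and stationary solutions, to \cite{FR08} for weak-strong uniqueness, and to \cite[Chapters 6 and 12]{SV79} for concatenation and measurable selection.

\begin{proposition}\label{p:standard}
The following statements hold for every model.
\begin{enumerate}
\item[(a)] There is a Borel family $(P_x)_{x\in H}$ of laws of solutions, with $P_x$ starting at $x$. If a solution is given up to a finite stopping time $\tau$ and is continued from $u(\tau)$ according to a Borel family of solutions, the result is a solution.
\item[(b)] For $x\in H\cap L^6$ there is a unique maximal mild solution $U_x\in C([0,T_x);L^6)$, a measurable function of $(x,W)$. It is locally bounded for $0<t<T_x$, up to $t=0$ if $x$ is bounded, and it is unbounded as $t\uparrow T_x$ if $T_x<\infty$. Given $R$, for every small $\delta>0$ there is $M$ such that $T_x>\delta$ and $\|U_x(\delta)\|_\infty\le M$ whenever $\|x\|_{L^6}\le R$ and $|z|\le1$ on $[0,\delta]\times\T$.

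For any solution $u$, for $s=0$ and for almost every $s>0$, almost surely on $\{u(s)\in L^6\}$ the path $u(s+\cdot)$ coincides with the mild solution starting at $u(s)$ as long as the latter exists.
\item[(c)] If $\E[|u(0)|_H^2]<\infty$, then for almost every $t$
\[
\tfrac12\E[|u(t)|_H^2]+\nu\E\int_0^t|u|_V^2\,ds+\E[\D(u)((0,t)\times\T)]=\tfrac12\E[|u(0)|_H^2]+\tfrac t2\Tr Q .
\]
In particular $\iota=\E[\D(u)((0,1)\times\T)]$ for stationary solutions.
\item[(d)] If $u^n$ are solutions starting at $0$ and $T_n\to\infty$, there is a stationary solution $u$ with
\[
\E[|u(0)|_V^2]\le\liminf_{n\to\infty}\frac1{T_n}\E\int_0^{T_n}|u^n|_V^2\,dt .
\]
\end{enumerate}
\end{proposition}
In (a), property \textsf{[S3]} holds across $\tau$ for the following reason. By \eqref{e:local}, the part of $\D(u)$ carried by $\{t=\tau\}$ is half the left limit of the measure $|v(t)|^2dx$ minus half its right limit. The left limit is at least $|v(\tau)|^2dx$ by weak continuity, and the right limit equals $|v(\tau)|^2dx$ by \textsf{[S1]}. Statement (c) follows from \eqref{e:local} and the It\^o formula for $|z|_H^2$ and $\langle v,z\rangle_H$. In (d), $u$ is a limit point of the time-averaged laws.

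\section{Transplantation of singularities}
If $u$ is a solution of $(\T,\nu,K)$ and $\lambda>0$, then
\begin{equation}\label{e:scaling}
\lambda\nu^{-1}u(\lambda^2\nu^{-1}t,\lambda x)\quad\text{is a solution of}\quad\bigl(\lambda^{-1}\T,\,1,\,\lambda^4\nu^{-3}K(\lambda\,\cdot)\bigr).
\end{equation}
This motivates the following equivalence relation.

\begin{definition}
Two models $\M$ and $\M'$ are \emph{locally similar} if there is $\lambda>0$ such that, for all small $x$,
\[
\lambda^4\nu^{-3}\bigl(K(0)-K(\lambda x)\bigr)=(\nu')^{-3}\bigl(K'(0)-K'(x)\bigr).
\]
\end{definition}
Any two models that satisfy {\adue} with the same exponent are locally similar: choose $\lambda$ so that $\lambda^{4+2\alpha}\kappa\nu^{-3}=\kappa'(\nu')^{-3}$.

\begin{theorem}\label{t:transplant}
Let $\M$ and $\M'$ be locally similar.
\begin{enumerate}
\item[(a)] Assume that $\M$ has a solution with $\PP[\Sing(u)\ne\emptyset]>0$. Then there is $\ell>0$ with the following property. For every $M>0$ there are $p>0$ and a Borel family $(R_x)$ of laws of solutions of $\M'$, indexed by the initial conditions $x\in H'$ with $\|x\|_\infty\le M$, such that
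\[
R_x\bigl[u\notin L^\infty((0,\ell)\times\T')\bigr]\ge p .
\]
\item[(b)] Assume that $\M$ has a solution with $\PP[\D(u)\ne0]>0$. Then the same conclusion holds with the inequality
\[
R_x\bigl[\D(u)((0,\ell)\times\T')\ge p\bigr]\ge p .
\]
\end{enumerate}
\end{theorem}

The proof rests on a deterministic gluing result, which is proved in the appendix. Let $r_0>0$ be so small that all non-zero vectors of $\Lambda$ and $\Lambda'$ are longer than $4r_0$. We regard the ball $\{|x|<r_0\}$ as a subset of both tori. Given $r,\delta>0$ with $r+9\delta<r_0$, define the nested cylinders
\[
Z_j=\{(t,x):t>(9-j)\delta,\ |x|<r+j\delta\},\qquad 0\le j\le9 .
\]
We call $Z_9\setminus Z_0$ the \emph{collar}. It surrounds $Z_0$ from below and from the sides.

\begin{proposition}[gluing]\label{p:glue}
Let $\tau\ge0$ and $M\ge1$. Let $u,z$ on $[0,\tau]\times\T$ and $z'$ on $[0,\tau]\times\T'$ be divergence-free fields such that
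\begin{enumerate}
\item[(i)] $v=u-z$ is weakly continuous in $H$, belongs to $L^2(0,\tau;V)$, and solves $\partial_tv+Av+B(u,u)=0$;
\item[(ii)] $z-z'$ solves the heat equation in $Z_9\cap\{t<\tau\}$;
\item[(iii)] $|z|\le M$, $|z'|\le M$, $\|u(t)\|_{L^2}\le M$ for all $t$, and $|u|\le M$ on the collar.
\end{enumerate}
Then there is a field $u'=z'+v'$ on $[0,\tau]\times\T'$ such that $v'$ is weakly continuous in $H'$, belongs to $L^2(0,\tau;V')$ and tends to $0$ in $H'$ as $t\downarrow0$, and
\begin{gather*}
u'=u\ \text{ on }Z_3,\qquad u'\text{ is bounded outside }Z_0,\\
\partial_tv'+Av'+B(u',u')=h,\qquad\|h\|_{L^\infty(0,\tau;C^m)}\le C_m\quad\text{for every }m .
\end{gather*}
Here $V'$ is the space $V$ on $\T'$, and $h$ is divergence-free with zero mean. The constants $C_m$ depend only on $m,M,r,\delta$ and the tori. The values of $u'$ and $h$ up to time $t$ are measurable functions of the data up to time $t$.
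\end{proposition}

\subsection{The proof of Theorem \ref{t:transplant}}
By \eqref{e:scaling} we may assume that $\nu=\nu'=1$ and that $K(0)-K(x)=K'(0)-K'(x)$ for $|x|\le2r_0$, with $r_0$ as above. Let $(u,W)$ be the given solution of $\M$.

\medskip\noindent\textsl{Step 1: Matching the covariances.}
Choose $c$ so large that the matrices $C_0=cI-K(0)$ and $C_0'=cI-K'(0)$ are positive. The kernels $\hat K=K+C_0$ and $\hat K'=K'+C_0'$ then coincide for $|x|\le2r_0$.

Enlarge the probability space by an independent Brownian motion $b$ in $\R^3$ with covariance $C_0$. Put $\gamma(t)=\int_0^tb\,ds$ and
\begin{equation}\label{e:galileo}
\hat u(t,x)=u(t,x-\gamma(t))+b(t),\qquad\hat W_t=\int_0^tdW_s(\cdot-\gamma(s))+b(t).
\end{equation}
Since $W$ is homogeneous, L\'evy's characterisation shows that $\hat W$ is a Wiener process with covariance kernel $\hat K$. Since $\gamma$ is $C^1$, we have
\[
d\hat u+(A\hat u+B(\hat u,\hat u))\,dt=d\hat W .
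\]
The singular set and the measure $\D$ of $\hat u$ are the images of those of $u$ under a locally Lipschitz map. In particular Theorem \ref{t:ckn} holds for $\hat u$.

\medskip\noindent\textsl{Step 2: A regular collar.}
Consider a path for which the conclusion of Theorem \ref{t:ckn} holds. Let $(t_*,x_*)$ be a point of $\Sing(\hat u)$ in case (a), or of the support of $\D(\hat u)$ in case (b). Choose a rational $t_1>t_*$ and a rational point $x_0$ within distance $r_0/4$ of $x_*$.

The set $\Sing(\hat u)\cap\{t_*/2\le t\le t_1\}$ is compact and has zero length. Hence its images under $(t,x)\mapsto t$ and $(t,x)\mapsto\operatorname{dist}(x,x_0)$ are compact null sets. We can therefore find rational $t_0,r,\delta$ such that the interval $[t_0,t_0+9\delta]\subset(t_*/2,t_*)$ misses the first image and the interval $[r,r+9\delta]\subset(r_0/4,r_0)$ misses the second.

There are countably many choices of $(t_0,t_1,x_0,r,\delta)$, so one of them works with positive probability. Fix it, move the origin of space-time to $(t_0,x_0)$, replace $\hat W$ by its increments after $t_0$, and set $\ell=t_1-t_0$. We obtain an event $E$ of positive probability on which $\hat u$ is bounded on the collar up to time $\ell$ and
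\begin{equation}\label{e:event}
\begin{aligned}
&\hat u\notin L^\infty(Z_0\cap\{t<\ell\})&&\text{in case (a)},\\
&\D(\hat u)(Z_0\cap\{t<\ell\})\ge p_0&&\text{in case (b)},
\end{aligned}
\end{equation}
for some constant $p_0>0$.

\medskip\noindent\textsl{Step 3: Coupling the noises.}
Let $\mathcal H$ and $\mathcal H'$ be the reproducing kernel Hilbert spaces of $\hat K$ and $\hat K'$, and let $\mathcal W$ be the cylindrical Wiener process on $\mathcal H$ that represents $\hat W$. Let $\mathcal H_0\subset\mathcal H$ and $\mathcal H_0'\subset\mathcal H'$ be the closed spans of the evaluations at the points of $\{|x|<r_0\}$.

By Step 1, there is an isometry $J:\mathcal H_0'\to\mathcal H_0$ that matches these evaluations. Let $P$ be the orthogonal projection onto $\mathcal H_0'$, and add to the probability space an independent cylindrical Wiener process $\mathcal W''$ on $\mathcal H'$. Then
\[
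g\mapsto\mathcal W(JPg)+\mathcal W''(g-Pg)
\]
is a cylindrical Wiener process on $\mathcal H'$ for the enlarged filtration. It represents a Wiener process $\hat W'$ on $\T'$ with covariance kernel $\hat K'$, and $\hat W'=\hat W$ on $\{|x|<r_0\}$.

\medskip\noindent\textsl{Step 4: Gluing.}
In this step let $z$ solve $dz+Az\,dt=d\hat W$, with $z(0)$ equal to the spatial mean of $\hat u(0)$. Let $z_0'$ solve $dz_0'+Az_0'\,dt=d\hat W'$ with $z_0'(0)=0$. Let $N(t)$ be the largest of
\[
\sup_{s<t}\|\hat u(s)\|_{L^2},\qquad\|\hat u\|_{L^\infty((Z_9\setminus Z_0)\cap\{s<t\})},\qquad\sup_{s<t}\bigl(\|z(s)\|_\infty+\|z_0'(s)\|_\infty\bigr).
\]
The process $N$ is adapted, non-decreasing and left-continuous, and $N(\ell)<\infty$ on $E$. Choose $M_0\ge1$ so that $E_0=E\cap\{N(\ell)\le M_0\}$ has positive probability, and define the stopping time
\[
\tau=\ell\wedge\inf\{t:N(t)>M_0\}.
\]
Then $N(\tau)\le M_0$, and $\tau=\ell$ on $E_0$. None of these objects depends on $x$ or $M$.

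Now let $x\in H'$ with $\|x\|_\infty\le M$, and put $z'=\e^{-tA}x+z_0'$. The two noises agree on the ball, so $z-z'$ solves the heat equation there. Proposition \ref{p:glue} applies to $(\hat u,z,z')$ on $[0,\tau]$, with constant $M_0+M$. It yields an adapted process $\hat u'$, measurable in $x$, such that
\[
d\hat u'+(A\hat u'+B(\hat u',\hat u'))\,dt=d\hat W'+h\,dt,\qquad\hat u'(0)=x .
\]
The drift $h$ is progressively measurable and bounded in each $C^m$ by a deterministic constant independent of $x$.

On $Z_3$ we have $\hat u'=\hat u$, hence $\D(\hat u')=\D(\hat u)\ge0$ there. Outside the closure of $Z_0$ the field $\hat u'$ is bounded, hence $\D(\hat u')=0$ there. These two open sets cover $(0,\tau)\times\T'$, so $\D(\hat u')\ge0$. On $E_0$, property \eqref{e:event} holds for $\hat u'$.

\medskip\noindent\textsl{Step 5: Removing the drift.}
Let $b'$ be the spatial mean of $\hat W'$, which is also the mean of $\hat u'$, and put $\gamma'=\int_0^\cdot b'\,ds$. We invert \eqref{e:galileo}:
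\[
u'(t,y)=\hat u'(t,y+\gamma'(t))-b'(t),\qquad W_t'=\int_0^td(\hat W'-b')_s(\cdot+\gamma'(s)).
\]
Then $W'$ is a Wiener process with covariance $Q'$. On $[0,\tau]$, the process $u'$ solves \eqref{e:ns} with noise $W'+\int_0^\cdot\tilde h\,ds$, where $\tilde h(t)=h(t,\cdot+\gamma'(t))\mathbf 1_{\{t\le\tau\}}$.

By \eqref{e:cm}, $\int_0^\ell|(Q')^{-1/2}\tilde h|_H^2\,dt\le C_*$ for a deterministic constant $C_*$ independent of $x$. Girsanov's theorem gives a probability $\PP_x=Y_x\PP$ under which $W'+\int_0^\cdot\tilde h\,ds$ is a Wiener process with covariance $Q'$, and $\E[Y_x^{-1}]\le\e^{C_*}$. By the Cauchy--Schwarz inequality,
\[
\PP_x[E_0]\ge\frac{\PP[E_0]^2}{\E[Y_x^{-1}]}\ge\e^{-C_*}\PP[E_0]^2 .
\]

Under $\PP_x$, the process $u'$ is a solution of $\M'$ up to time $\tau$, starting at $x$. Continue it by Proposition \ref{p:standard}(a) and call $R_x$ the resulting law. On $E_0$ we have $\tau=\ell$, and \eqref{e:event} shows that $u'$ is unbounded on $(0,\ell)\times\T'$ in case (a), and that $\D(u')((0,\ell)\times\T')\ge p_0$ in case (b). This proves the theorem.\qed

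\begin{remark}
On $E_0$ the two solutions coincide in a whole cylinder, up to scaling and a change of frame. Any other local property of singularities that is invariant under these operations is therefore transferred as well.

The exact agreement of the structure functions is needed in Step 3. A difference between the two noises that is smooth in space but white in time changes the quadratic variation, and cannot be removed in Step 5.
\end{remark}

\section{Consequences for long times and equilibrium states}
We now turn the events of positive probability of Theorem \ref{t:transplant} into statements on the long time behaviour.

\begin{theorem}\label{t:class}
In each class of locally similar models, exactly one of the alternatives \textup{(I)}, \textup{(II)}, \textup{(III)} of Theorem \ref{t:main} holds for all the models of the class.
\end{theorem}

\subsection{Almost sure blow-up}
The passage from positive probability to probability one is a recurrence argument, in the spirit of the one used by Romito \cite{Rom14} for the dyadic model.

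\begin{lemma}\label{l:return}
Fix a model and $\ep>0$. There are $M$ and $C$ such that, for every solution and every $T>0$,
\[
\int_0^T\PP[\|u(t)\|_\infty>M]\,dt\le\ep T+C(1+\E[|u(0)|_H^2]).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{p:standard}(c), the embedding $V\subset L^6$ and Chebyshev's inequality, for $R$ large we have
\[
\int_0^T\PP[\|u(s)\|_{L^6}>R]\,ds\le\frac\ep2T+C(1+\E[|u(0)|_H^2]).
\]
Choose $\delta\le1$ so small that Proposition \ref{p:standard}(b) applies and $|z|\le1$ on $[0,\delta]\times\T$ with probability at least $1-\frac\ep2$. With the corresponding $M$, for almost every $s$,
\[
\PP[\|u(s+\delta)\|_\infty>M]\le\PP[\|u(s)\|_{L^6}>R]+\frac\ep2 .
\]
It remains to integrate in $s$.
\end{proof}

\begin{proposition}\label{p:as}
Let $\M$ and $\M'$ be locally similar. If some solution of $\M$ has singular points with positive probability, then every solution of $\M'$ has, almost surely, singular points at arbitrarily large times.
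\end{proposition}
\begin{proof}
Let $u$ be a solution of $\M'$. By conditioning on $\{|u(0)|_H\le n\}$ we may assume $\E[|u(0)|_H^2]<\infty$. Given $\ep>0$, take $M$ from Lemma \ref{l:return}, and $\ell,p$ from Theorem \ref{t:transplant}(a). By weak-strong uniqueness applied to $R_x$,
\[
\PP[T_x\le\ell]\ge p\qquad\text{whenever }\|x\|_\infty\le M .
\]

For almost every $s\in(0,\ell)$, weak-strong uniqueness applies to $u$ at all the times $s_n=s+n\ell$. Hence, on $\{\|u(s_n)\|_\infty\le M\}$, the conditional probability given the past that $u$ is unbounded on $(s_n,s_{n+1})\times\T'$ is at least $p$. We apply L\'evy's conditional Borel--Cantelli lemma and then Fubini's theorem. Almost surely, for almost every $s$, if $\|u(s_n)\|_\infty\le M$ for infinitely many $n$, then $u$ has singular points at arbitrarily large times.

Let $G$ be the event that $\{t:\|u(t)\|_\infty\le M\}$ has positive upper density. On $G$, the condition above holds for a set of $s$ of positive measure. By Lemma \ref{l:return} and Fatou's lemma, $\PP[G]\ge1-\ep$. Since $\ep$ is arbitrary, the claim follows.
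\end{proof}

\subsection{The balance of energy}
\begin{proposition}\label{p:iota}
Let $\M$ and $\M'$ be locally similar. If some solution of $\M$ has $\D(u)\ne0$ with positive probability, then $\M'$ has a stationary solution with $\iota>0$.
\end{proposition}
\begin{proof}
We work in $\M'$. Take $M$ from Lemma \ref{l:return} with $\ep=\frac12$, and take $\ell$, $p$ and $(R_x)$ from Theorem \ref{t:transplant}(b). Fix $T>0$. We build a solution that repeats the transplantation as often as possible.

Start at $u(0)=0$ and set $\sigma_1=0$. From time $\sigma_n$ on, let $u$ evolve according to $R_{u(\sigma_n)}$ until
\[
\sigma_{n+1}=\inf\{t\ge\sigma_n+\ell:\|u(t)\|_\infty\le M\}.
\]
This time is finite by Lemma \ref{l:return}. The set $\{\|x\|_\infty\le M\}$ is weakly compact in $H'$ and the paths are weakly continuous. Hence $\sigma_{n+1}$ is a stopping time and $\|u(\sigma_{n+1})\|_\infty\le M$. We stop switching after more than $T/\ell+1$ steps. By Proposition \ref{p:standard}(a), the result is a solution.

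Let $N_T$ be the number of indices $n$ with $\sigma_n\le T$. Every $t\le T$ with $\|u(t)\|_\infty\le M$ lies in one of the corresponding intervals $[\sigma_n,\sigma_n+\ell]$. By Lemma \ref{l:return}, $\ell\,\E[N_T]\ge\frac T2-C$.

Given the past at time $\sigma_n$, the expected mass of $\D(u)$ in $(\sigma_n,\sigma_n+\ell)\times\T'$ is at least $p^2$. These intervals are disjoint, so
\[
\E[\D(u)((0,T+\ell)\times\T')]\ge p^2\,\E[N_T]\ge\frac{p^2}\ell\Bigl(\frac T2-C\Bigr).
\]
Proposition \ref{p:standard}(c) now gives
\[
\frac{\nu'}T\,\E\int_0^T|u|_V^2\,dt\le\frac12\Tr Q'-\frac{p^2}{2\ell}+O\Bigl(\frac1T\Bigr).
\]
Letting $T\to\infty$, Proposition \ref{p:standard}(d) provides a stationary solution with $\iota\ge p^2/(2\ell)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:class} and \ref{t:main}]
Fix a class. If no solution of any model in the class has singular points with positive probability, then $\D(u)=0$ always, and (I) holds by Proposition \ref{p:standard}(b) and (c).

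Otherwise Proposition \ref{p:as} applies to every model in the class. If $\D(u)=0$ almost surely for all solutions of all these models, then (II) holds. If not, Proposition \ref{p:iota} gives (III). The alternatives exclude each other.

Theorem \ref{t:main} follows, since the models satisfying {\adue} with a given exponent belong to one class.
\end{proof}

\subsection{Power-law covariances}
It remains to construct covariances with prescribed behaviour at short distances. Exact periodic embeddings of scalar fractional Brownian fields are known from simulation \cite{Ste02}. The version we need has a direct proof.

Write $K=(\nabla\otimes\nabla-I\Delta)\varphi$, with $\varphi=\sum_{k\ne0}q_k|k|^{-2}\e^{\mathrm{i}k\cdot x}$. Let $\alpha\in(0,1)$ and consider the pure power $q_k^0=|\T|^{-1}|k|^{-3-2\alpha}$. By Poisson summation its potential is, near the origin,
\[
\varphi^0(x)=c_\alpha|x|^{2+2\alpha}+s_\T(x),
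\]
where $s_\T$ is smooth and even and $c_\alpha>0$ depends only on $\alpha$.

\begin{lemma}\label{l:cov}
Let $s$ be smooth and even near the origin, and let $\ep\in(0,1)$. There is a covariance on $\T$ with $|q_k/q_k^0-1|\le\ep$ for all $k$, whose potential equals $c_\alpha|x|^{2+2\alpha}+s(x)$ near the origin, up to an even polynomial of degree at most two. For $s=0$ it satisfies {\adue}.
\end{lemma}
\begin{proof}
Let $g$ be $s-s_\T$ minus its second order Taylor polynomial. Since $g$ is even, it vanishes to fourth order. For small $\rho$, the function $g_\rho=\theta(|x|/\rho)g$ therefore satisfies $\|\nabla^jg_\rho\|_{L^1}\le C_j\rho^{7-j}$ for all $j$. Its Fourier coefficients are real, even, and bounded by
\[
C\rho^7\min\{1,(\rho|k|)^{-7}\}\le C\rho^{2-2\alpha}|k|^{-5-2\alpha}.
\]
For $\rho$ small enough, take $\varphi=\varphi^0+g_\rho$ minus its mean.

The polynomial only adds a constant to $K$. The last claim then follows from
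\[
(I\Delta-\nabla\otimes\nabla)|x|^{2+2\alpha}=4(1+\alpha)|x|^{2\alpha}\Bigl((1+\alpha)I-\alpha\frac{x\otimes x}{|x|^2}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pure}]
Let $\M$ be any model with a pure power covariance. Rescale it so that the coefficient of $|x|^{2+2\alpha}$ in its potential, divided by the cube of the viscosity, matches that of the reference model with $q_k=\lambda_0|k|^{-3-2\alpha}$. The two normalised potentials then differ by a smooth even function near the origin.

By Lemma \ref{l:cov}, some covariance in the given neighbourhood of the reference one defines a model locally similar to $\M$. Theorem \ref{t:class} gives both claims.
\end{proof}

\appendix
\section{Gluing with a smooth error}
We prove Proposition \ref{p:glue}. All fields are considered for $0\le t\le\tau$. We write $L^\infty L^6$ for $L^\infty(0,\tau;L^6)$. Constants depend only on $M,r,\delta$, the tori and the order of differentiation.

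For a matrix field $G$ put $\CZ G=\curl(-\Delta)^{-1}\Div G$, so that
\[
\curl\CZ G=\Pi\Div G .
\]
The operator $\CZ$ is bounded on $L^6$ and its kernel is smooth away from the origin. For $|x|<2r_0$, the kernels of $\CZ$ on $\T$ and of $\CZ'$ on $\T'$ differ by a smooth function, because the same is true of the Green functions.

\subsection{A correction with controlled support}
Truncated parametrices are a classical tool. Here a single truncation is not enough, since the product of any corrector with the rough background field is again rough. We iterate with ranges that shrink geometrically. The total spreading of the support stays small, while the errors decay faster than any power of the range.

\begin{lemma}\label{l:correct}
On $\T'$, let $a\in L^\infty L^2$ satisfy $|a|\le M_1$ outside $Z_0$. Let $\Xi_0$ be a vector field that vanishes on $Z_4$, with $\|\Xi_0\|_{L^\infty L^6}\le M_1$. Then there is $e\in C([0,\tau];H')\cap L^2(0,\tau;V')$ with $e(0)=0$, $|e|\le1$ and $e=0$ on $Z_3$, such that
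\begin{equation}\label{e:correct}
h_1=(\partial_t-\Delta)e+\Pi\Div(a\otimes e+e\otimes a+e\otimes e)+\curl\Xi_0
\end{equation}
is bounded in $L^\infty C^m$ for every $m$, by constants that depend only on $m,M_1,\delta$ and $\T'$. The construction is measurable and non-anticipating.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the heat kernel of $\R^3$, extended by zero to negative times. For small $\rho\le1$ put
\[
\Gamma_\rho(t,x)=\theta(|x|/\rho)\,\theta(t/\rho^2)\,\Gamma(t,x).
\]
Then $(\partial_t-\Delta)\Gamma_\rho=\delta_0+S_\rho$, where $S_\rho$ is smooth and supported in $\{0\le t\le\rho^2,\ |x|\le\rho\}$. By scaling,
\begin{equation}\label{e:kernels}
\int\|\nabla\Gamma_\rho(t)\|_{L^{6/5}}\,dt\le C\rho^{1/2},\qquad|\nabla^mS_\rho|\le C_m\rho^{-5-m}.
\end{equation}

Let $\CZ_\rho$ be the operator obtained by multiplying the kernel of $\CZ'$ by $\theta(|x|/\rho)$. This multiplier has Fourier coefficients bounded in $\ell^1$ uniformly in $\rho$, so $\CZ_\rho$ is bounded on $L^6$ uniformly in $\rho$. The kernel of $\CZ'-\CZ_\rho$ is smooth, with derivatives of order $m$ bounded by $C_m\rho^{-3-m}$.

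Set $\rho_n=2^{-n}\rho$, with $\rho\le\delta/4$ to be chosen. Extend all fields by zero to $t<0$, and let $*$ denote convolution in space and time. Starting from $E_{-1}=0$, define for $n\ge0$
\begin{align*}
e_n&=-\curl(\Gamma_{\rho_n}*\Xi_n),&E_n&=E_{n-1}+e_n,\\
G_n&=(a+E_n)\otimes(a+E_n)-(a+E_{n-1})\otimes(a+E_{n-1}),&\Xi_{n+1}&=\CZ_{\rho_n}G_n .
\end{align*}

\emph{Supports.} If $\Xi_n$ vanishes on $Z_j$, then $e_n$ and $G_n$ vanish on $Z_{j-\rho_n/\delta}$, and $\Xi_{n+1}$ vanishes on $Z_{j-2\rho_n/\delta}$. Since $\sum_n2\rho_n=4\rho\le\delta$, all these fields vanish on $Z_3$. In particular $|a|\le M_1$ wherever $G_n\ne0$.

\emph{Bounds.} Let $y_n=\|\Xi_n\|_{L^\infty L^6}$. By \eqref{e:kernels}, as long as $|E_{n-1}|\le1$ and $|E_n|\le1$,
\[
\|e_n\|_\infty\le C\rho_n^{1/2}y_n,\qquad\|G_n\|_\infty\le C(M_1+1)\|e_n\|_\infty,\qquad y_{n+1}\le C\|G_n\|_\infty .
\]
Choose $\rho$ small in terms of $M_1$. By induction, $\sum_n\|e_n\|_\infty\le1$ and $y_{n+1}\le\frac12\,2^{-n/2}y_n$. Therefore
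\begin{equation}\label{e:fast}
y_n\le M_12^{-n-n(n-1)/4}.
\end{equation}
So $E_n$ converges uniformly to a field $e$ that is divergence-free, has zero mean, and vanishes on $Z_3$.

\emph{The equation.} By construction,
\begin{align*}
(\partial_t-\Delta)e_n+\curl\Xi_n&=-\curl(S_{\rho_n}*\Xi_n),\\
\Pi\Div G_n-\curl\Xi_{n+1}&=\curl(\CZ'-\CZ_{\rho_n})G_n .
\end{align*}
Add these identities and sum over $n$. The terms $\curl\Xi_n$ telescope, and $\sum_nG_n=a\otimes e+e\otimes a+e\otimes e$. We obtain \eqref{e:correct} with
\[
h_1=\sum_{n\ge0}\curl\bigl((\CZ'-\CZ_{\rho_n})G_n-S_{\rho_n}*\Xi_n\bigr).
\]
The $n$-th term is bounded in $C^m$ by $C_m\rho_n^{-6-m}y_n$. By \eqref{e:fast}, the series converges in $L^\infty C^m$ for every $m$.

Finally, \eqref{e:correct} is a heat equation for $e$, with zero initial condition and right-hand side in $L^2H^{-1}$. This gives the stated regularity of $e$. Every operation above uses only present and past values.
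\end{proof}

\subsection{The proof of Proposition \ref{p:glue}}
\leavevmode

\medskip\noindent\textsl{Step 1: Potentials.}
On $\T$ let $\psi_1=\curl(-\Delta)^{-1}v$. By (i),
\[
\curl\psi_1=v,\qquad(\partial_t-\Delta)\psi_1=-\CZ(u\otimes u).
\]
In $Z_9$ let
\[
\psi_2(t,x)=\int_0^1s\,(z-z')(t,sx)\times x\,ds,
\]
so that $\curl\psi_2=z-z'$. By (ii), (iii) and the interior estimates for the heat equation, all space and time derivatives of $\psi_2$ are bounded on $Z_8$. Put $\psi=\psi_1+\psi_2$. Then $\curl\psi=u-z'$ in $Z_9$.

If $(t,x)\in Z_8\setminus Z_1$, the set $\{t\}\times\{y:|y-x|<\delta\}$ lies in the collar. At each time, split $v$ and $u\otimes u$ into their part on the collar, which is bounded, and the rest, which is bounded in $L^1$. The rest is at distance at least $\delta$ from the slice of $Z_8\setminus Z_1$. Hence on $Z_8\setminus Z_1$ the field $\psi$ is bounded, and $\nabla\psi$ and $\CZ(u\otimes u)$ are bounded in $L^\infty L^6$.

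\medskip\noindent\textsl{Step 2: The cut-off.}
Let $\chi$ be smooth, equal to $1$ on $Z_6$ and to $0$ outside $Z_7$, and independent of $t$ for $t\ge3\delta$. On $\T'$ define
\[
a=z'+\curl(\chi\psi)=z'+\chi(u-z')+\nabla\chi\times\psi .
\]
Then $a=u$ on $Z_6$, and $a$ is bounded outside $Z_0$ and in $L^\infty L^2$. The field $a-z'$ is weakly continuous in $H'$, belongs to $L^2(0,\tau;V')$, and vanishes for $t\le2\delta$. A direct computation gives
\[
(\partial_t-\Delta)(a-z')+B(a,a)=\curl\Xi,
\]
where
\[
\Xi=\CZ'(a\otimes a)-\chi\CZ(u\otimes u)+\chi(\partial_t-\Delta)\psi_2+(\partial_t\chi-\Delta\chi)\psi-2(\nabla\chi\cdot\nabla)\psi .
\]

Outside $Z_1$, the field $\Xi$ is bounded in $L^\infty L^6$. For the first term this follows by splitting $a\otimes a$ as in Step 1. For the others it follows from Step 1 itself.

In $Z_5$ we have
\[
\Xi=\CZ'(a\otimes a)-\CZ(u\otimes u)+(\partial_t-\Delta)\psi_2 .
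\]
The tensors $a\otimes a$ and $u\otimes u$ are bounded in $L^\infty L^1$ and agree on $Z_6$. Their common part contributes through the difference of the two kernels, which is smooth. The remaining parts are at distance at least $\delta$. Hence all spatial derivatives of $\Xi$ are bounded on $Z_5$, whatever the singularities of $u$ in $Z_0$.

\medskip\noindent\textsl{Step 3: The correction.}
Let $\zeta$ be smooth, equal to $1$ on $Z_4$ and to $0$ outside $Z_5$, and independent of $t$ for $t\ge5\delta$. Apply Lemma \ref{l:correct} to $a$ and $\Xi_0=(1-\zeta)\Xi$, with $M_1$ the constant given by the bounds of Step 2. Set $u'=a+e$.

Then $u'=u$ on $Z_3$, and $u'$ is bounded outside $Z_0$. The field $v'=u'-z'$ has the required regularity and satisfies
\[
\partial_tv'+Av'+B(u',u')=\curl(\zeta\Xi)+h_1 .
\]
The right-hand side is a curl and is bounded in $L^\infty C^m$ for every $m$. All the steps are measurable and use only the data up to the current time.\qed

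\end{document}
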